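\documentclass[aps,prl,twocolumn,10pt,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Which sets of coherent states admit deterministic noiseless amplification?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Some sets of coherent states can be amplified deterministically and without noise if the gain depends on the state. We show that the pairwise criterion proposed for this task is insufficient, and we derive the collective constraints that it misses. Any exact deterministic transformation of $N\ge13$ coherent states of phase-space diameter $D$ into coherent states is within $18D^2/\sqrt N$ of a linear-optical one, and this bound is optimal up to the constant. When an infinite set is scaled down, linear optics becomes the only possibility at the same threshold at which the states become complete. It follows that a continuous family is amplifiable if and only if it lies on a ray or on a suitable arc of a circle through the origin. We find the optimal gain for these sets. Finite sets fall into three explicit geometric classes: those amplifiable at every brightness, those amplifiable at none, and those amplifiable when bright but not when faint. The last class requires non-Gaussian channels.
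\end{abstract}

\maketitle

An ideal amplifier would send a coherent state $|\alpha\rangle$ to $|g\alpha\rangle$ with $g>1$. No quantum channel does this for all $\alpha$, and a phase-insensitive linear amplifier must add noise \cite{Caves}. One way around this limit is to let the device fail sometimes \cite{Ralph}. Dunjko and Andersson treated exact probabilistic amplification of finite sets as a problem of state transformation \cite{DA}, and the limits on fidelity and success probability are by now well studied \cite{Pandey,CX}.

Hu and Zhang proposed another way, in which the device always succeeds but the gain depends on the input \cite{HZ}. For two states with relative phase $\eta$ and gains $g_1,g_2$ they obtained the condition
\begin{equation}
\cos\eta\ge\frac{\sqrt{(g_1^2-1)(g_2^2-1)}}{g_1g_2-1}.
\label{HZ}
\end{equation}
They stated that larger sets can be treated by checking all pairs, and the pairwise test appears again in Ref.~\cite{HZ2}. The general Gram-matrix criterion \cite{Chefles,CJW} decides whether one given list of gains is possible. It does not say for which sets such a list exists, or how large the gains can be.

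Which sets, then, can be amplified? We answer this question for all sets with an accumulation point, and for all finite sets at both low and high brightness. The answer rests on two sharp rigidity theorems, which hold for every deterministic transformation between coherent states. We also show that Eq.~(\ref{HZ}) is only necessary, and that even the corrected pairwise test fails for three states.

Our rigidity theorems are related to the fact that bounded weighted composition operators on the Fock space have affine symbols \cite{CMS,Le}, recently extended to finite sums \cite{Cho}. There the symbol is an entire function given on the whole plane. Here it is an arbitrary function on a set that may be discrete or finite. Completeness is also known to govern the unambiguous discrimination of lattices of coherent states \cite{KK}. The nonlinear amplifiers of Ref.~\cite{RP} add noise and address a different task.

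{\it Transformations between sets of coherent states.}
We consider one mode, with annihilation operator $a$, and identify a set of coherent states with its set of amplitudes $S\subset\mathbb C$. A map $\alpha\mapsto\beta_\alpha$ on $S$ is {\it realizable} if one channel sends $|\alpha\rangle$ to $|\beta_\alpha\rangle$ for every $\alpha\in S$. We call it {\it affine} if $\beta_\alpha=\tau\alpha+c$ with $|\tau|\le1$. Affine maps are realized by a beam splitter, a phase shift and a displacement. We start from the known criterion.

{\textbf{Lemma 1} \cite{Chefles,CJW}\textbf{:}} A map is realizable if and only if the kernel
\begin{equation}
\Pi_{\alpha\gamma}=\langle\alpha|\gamma\rangle/\langle\beta_\alpha|\beta_\gamma\rangle,\qquad\alpha,\gamma\in S,
\end{equation}
is positive semidefinite.

{\textbf{Proof:}} The outputs are pure, so an isometric dilation $V$ of the channel satisfies
\begin{equation}
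V|\alpha\rangle=|\beta_\alpha\rangle|u_\alpha\rangle,\qquad\alpha\in S.
\label{V}
\end{equation}
Hence $\Pi_{\alpha\gamma}=\langle u_\alpha|u_\gamma\rangle$. Conversely, a positive semidefinite $\Pi$ is the Gram kernel of some unit vectors $u_\alpha$. Then Eq.~(\ref{V}) defines an isometry on the closed span of the inputs, which extends to the whole space after enlarging the environment. $\square$

Since $|\Pi_{\alpha\gamma}|=e^{-\Delta_{\alpha\gamma}/2}$, where
\begin{equation}
\Delta_{\alpha\gamma}=|\alpha-\gamma|^2-|\beta_\alpha-\beta_\gamma|^2,
\end{equation}
the exact condition for a single pair is $\Delta_{\alpha\gamma}\ge0$. This is the distance inequality from which Eq.~(\ref{HZ}) was derived in Ref.~\cite{HZ}.

To go beyond pairs we use the Bargmann space $\mathcal F$ \cite{Bargmann}. It consists of the entire functions in $L^2(\mu)$, where $d\mu=\pi^{-1}e^{-|z|^2}d^2z$. The functions $z^m/\sqrt{m!}$ are orthonormal. With $k_w(z)=e^{\bar wz}$, every $f\in\mathcal F$ satisfies
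\begin{equation}
\langle k_w,f\rangle=f(w),\qquad\langle zk_w,f\rangle=f'(w),
\label{rep}
\end{equation}
and so $|f(z)|\le\|f\|e^{|z|^2/2}$. We call $S$ {\it complete} if its coherent states span a dense subspace. Equivalently, no nonzero $f\in\mathcal F$ vanishes on $S$.

For a vector $\xi$ of the output mode and the environment, put
\begin{equation}
F_\xi(z)=e^{|z|^2/2}\langle\xi|V|z\rangle .
\end{equation}
Then $F_\xi\in\mathcal F$ and $\|F_\xi\|\le\|\xi\|$, with equality when $\xi$ is in the range of $V$. By Eq.~(\ref{V}), $V|\alpha\rangle$ is an eigenvector of $a$. Therefore
\begin{equation}
F_{a^\dagger\xi}(\alpha)=\beta_\alpha F_\xi(\alpha),\qquad\alpha\in S,
\label{key}
\end{equation}
for every $\xi$ in the domain of $a^\dagger$. For $\gamma\in S$, the vector $\xi_\gamma=e^{|\gamma|^2/2}V|\gamma\rangle$ lies in the domain of every power of $a^\dagger$. Since $V^\dagger V=I$, we have $F_{\xi_\gamma}=k_\gamma$. This identity is where determinism enters.

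We measure the distance of a map from linear optics by
\begin{equation}
\delta(\beta)=\min_{|\tau|\le1,\ c\in\mathbb C}\ \max_{\alpha\in S}|\beta_\alpha-\tau\alpha-c| .
\end{equation}

{\textbf{Theorem 1:}} Let $S$ have $N\ge13$ points and diameter $D$. Every realizable map on $S$ satisfies
\begin{equation}
\delta(\beta)\le18D^2/\sqrt N .
\label{finite}
\end{equation}
This is optimal up to the constant. For $0<R^2\le N/5$, the map $\beta_\alpha=\alpha^2/(4\sqrt N)$ is realizable on $S=\{Re^{2\pi ij/N}\}_{j=1}^N$, and it has $\delta(\beta)\ge D^2/(16\sqrt N)$.

{\textbf{Proof:}} After displacing the input and the output, we may assume $0\in S$ and $\beta_0=0$. Put $n=\lfloor N/13\rfloor$ and $L=\sqrt n$, so that $L^2\ge N/26$. If $D>L/2$, then $|\beta_\alpha|\le D<2D^2/L$, and Eq.~(\ref{finite}) holds with $\tau=c=0$. We therefore assume $D\le L/2$.

Let $h_m=F_{a^{\dagger m}\xi_0}$ and $h=h_1$. Then $\|h_m\|\le\sqrt{m!}$, and $h_m(\alpha)=\beta_\alpha^m$ on $S$ by Eq.~(\ref{key}). For $m\ge2$, the entire function $q_m=h_m-hh_{m-1}$ thus vanishes on $S$ and obeys $|q_m(z)|\le2\sqrt{m!}\,e^{|z|^2}$.

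Take $\rho=\sqrt{N/2}$. For $|z|\le L$ and $\alpha\in S$, the Blaschke factors of the disc of radius $\rho$ satisfy
\begin{equation}
\left|\frac{\rho(z-\alpha)}{\rho^2-\bar\alpha z}\right|\le\frac{|z|+|\alpha|}{\rho}\le\sqrt{\frac9{26}}<e^{-1/2}.
\end{equation}
They have modulus one on $|z|=\rho$. Dividing $q_m$ by all $N$ factors and applying the maximum principle gives
\begin{equation}
|q_m(z)|\le2\sqrt{m!}\,e^{\rho^2-N/2}=2\sqrt{m!},\quad|z|\le L .
\end{equation}

Suppose that $|h(z)|\ge3L$ at some point with $|z|\le L$. Divide the identity
\begin{equation}
h^n=h_n-\sum_{m=2}^nh^{n-m}q_m
\end{equation}
by $h^n$ at this point. Since $\sqrt{m!}\le L^m$ for $m\le n$, we get the contradiction
\begin{equation}
1\le(\sqrt e/3)^n+2\sum_{m\ge2}3^{-m}<0.55+\tfrac13 .
\end{equation}
Hence $|h|<3L$ on the disc $|z|\le L$.

Write $h(z)=\tau z+\sum_{m\ge2}\tau_mz^m$. We have $|\tau|\le\|h\|\le1$, and Parseval's identity on $|z|=L$ gives $\sum_m|\tau_m|^2L^{2m}\le9L^2$. By the Cauchy--Schwarz inequality,
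\begin{equation}
|\beta_\alpha-\tau\alpha|\le3L\Big[\sum_{m\ge2}(D/L)^{2m}\Big]^{1/2}\le\frac{2\sqrt3D^2}{L}.
\end{equation}
Since $2\sqrt{78}<18$, Eq.~(\ref{finite}) follows.

For the second statement, $\Pi$ is circulant, as is usual for symmetric sets \cite{DA}. Its entries are a positive constant times $E(\bar\alpha\gamma)$, where
\begin{equation}
E(x)=e^{x-x^2/(16N)}=\sum_{m\ge0}A_mx^m .
\end{equation}
Up to a positive factor, its eigenvalues are
\begin{equation}
\lambda_l=\sum_{m\equiv l\ (\mathrm{mod}\ N)}A_mR^{2m},\qquad0\le l<N .
\end{equation}
The equation $E'=[1-x/(8N)]E$ shows that the numbers $B_m=m!A_m$ obey $B_0=B_1=1$ and
\begin{equation}
B_{m+1}=B_m-\frac m{8N}B_{m-1}.
\end{equation}
By induction, $B_{m+1}\ge B_m/2>0$ for $m\le2N$. All terms of $\lambda_l$ with $m\le2N$ are therefore positive. With $y=R^2/(2N)\le1/10$, the first of them is at least $(R^2/2)^l/l!\ge y^N$.

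Cauchy's estimate on $|x|=2N$ gives $|A_m|R^{2m}\le e^{9N/4}y^m$. Since $e^{9/4}<10$,
\begin{equation}
\sum_{m>2N}|A_m|R^{2m}\le e^{9N/4}y^{2N}<y^N .
\end{equation}
Thus every $\lambda_l$ is positive, and the map is realizable. Finally, the function $\alpha^2$ is orthogonal to $1$ and $\alpha$ under summation over $S$. The root-mean-square distance of $\beta$ from any affine map is therefore at least $R^2/(4\sqrt N)$, and $D\le2R$. $\square$

We call $S$ {\it rigid} if every realizable map on it is affine. Write $tS=\{t\alpha:\alpha\in S\}$ and define
\begin{equation}
t_*(S)=\sup\{t>0:\ tS\text{ is complete}\},
\end{equation}
with $\sup\emptyset=0$. A set with an accumulation point in $\mathbb C$ has $t_*=\infty$, by the identity theorem. The next result needs no assumption on the regularity of $S$.

{\textbf{Theorem 2:}} Let $S$ have at least three points. Then $tS$ is rigid for $0<t<t_*(S)$ and is not rigid for $t>t_*(S)$.

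{\textbf{Proof:}} For the first claim it suffices to show that $S$ is rigid whenever $tS$ is complete for some $t>1$. Let $\mathcal E$ be the space of entire functions with $|f(z)|\le Ke^{|z|^2/2+K|z|}$ for some $K$. It contains $\mathcal F$ and is closed under multiplication by each $k_w$. By Cauchy's estimate it is also closed under differentiation. If $f\in\mathcal E$ vanishes on $S$, then $f(z/t)$ belongs to $\mathcal F$ and vanishes on $tS$, so $f=0$. Functions in $\mathcal E$ are thus determined by their values on $S$.

For each $\gamma\in S$, the function $F_{a^\dagger\xi_\gamma}/k_\gamma$ lies in $\mathcal E$ and equals $\beta$ on $S$. These functions therefore coincide. So there is one $h\in\mathcal E$ such that
\begin{equation}
h(\gamma)=\beta_\gamma,\quad hk_\gamma=F_{a^\dagger\xi_\gamma}\in\mathcal F\quad(\gamma\in S).
\end{equation}
We will show that $|h'|\le1$ everywhere.

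For a finite sum $f=\sum_{\gamma\in S}c_\gamma k_\gamma$, define
\begin{equation}
f_0=\sum_\gamma c_\gamma\overline{h(\gamma)}k_\gamma,\qquad
f_1=\sum_\gamma c_\gamma\overline{h'(\gamma)}k_\gamma .
\end{equation}
Let $\xi=\sum_\gamma\bar c_\gamma\xi_\gamma$. Both $\xi$ and $a\xi$ lie in the range of $V$. Moreover $F_\xi=f$, $F_{a\xi}=f_0$ and $F_{a^\dagger\xi}=hf$. The relation $[a,a^\dagger]=1$ now gives
\begin{equation}
\|hf\|^2\le\|a^\dagger\xi\|^2=\|f\|^2+\|f_0\|^2 .
\label{upper}
\end{equation}

We next bound $\|hf\|$ from below. The bound consists of the first two terms of the Newman--Shapiro identity \cite{NS}. We derive it directly, because here $hk_\gamma\in\mathcal F$ is known only for $\gamma\in S$. Put $l_\gamma=(\bar z-\bar\gamma)k_\gamma\in L^2(\mu)$. For $\alpha,\gamma\in S$, Eq.~(\ref{rep}) yields
\begin{align}
\langle l_\alpha,k_\gamma\rangle&=\langle k_\alpha,(z-\alpha)k_\gamma\rangle=0,\nonumber\\
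\langle l_\alpha,l_\gamma\rangle&=\langle(z-\gamma)k_\alpha,(z-\alpha)k_\gamma\rangle=\langle k_\alpha,k_\gamma\rangle,\nonumber\\
\langle k_\alpha,\bar hk_\gamma\rangle&=\langle hk_\alpha,k_\gamma\rangle=\overline{h(\gamma)}\langle k_\alpha,k_\gamma\rangle,\\
\langle l_\alpha,\bar hk_\gamma\rangle&=\langle hk_\alpha,(z-\alpha)k_\gamma\rangle=\overline{h'(\gamma)}\langle k_\alpha,k_\gamma\rangle.\nonumber
\end{align}
The closed spans of the $k_\alpha$ and of the $l_\alpha$ are therefore orthogonal. The projections of $\bar hf$ onto them are $f_0$ and $\sum_\gamma c_\gamma\overline{h'(\gamma)}l_\gamma$, and the latter has norm $\|f_1\|$. Bessel's inequality gives
\begin{equation}
\|hf\|^2=\|\bar hf\|^2\ge\|f_0\|^2+\|f_1\|^2 .
\end{equation}
Comparison with Eq.~(\ref{upper}) shows that $\|f_1\|\le\|f\|$.

The sums $f$ are dense in $\mathcal F$, so $f\mapsto f_1$ extends to a contraction $C$ on $\mathcal F$. For any $w\in\mathbb C$ and $\gamma\in S$,
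\begin{equation}
(C^\dagger k_w)(\gamma)=\langle Ck_\gamma,k_w\rangle=h'(\gamma)k_w(\gamma).
\end{equation}
Both $C^\dagger k_w$ and $h'k_w$ belong to $\mathcal E$, so they are equal. Evaluation at $w$ gives
\begin{equation}
|h'(w)|e^{|w|^2}=|\langle k_w,C^\dagger k_w\rangle|\le e^{|w|^2}.
\end{equation}
By Liouville's theorem, $h'$ is a constant $\tau$ with $|\tau|\le1$. Hence $\beta$ is affine.

For the second claim it suffices to show that an incomplete set $S$ is not rigid. Fix $\gamma\in S$ and a nonzero $f\in\mathcal F$ that vanishes on $S$. Dividing out its zero at $\gamma$ leaves a function in $\mathcal F$ that vanishes on $S\setminus\{\gamma\}$ but not at $\gamma$. Therefore $p=\|P|\gamma\rangle\|<1$, where $P$ projects onto the closed span of the other states.

Choose $\beta_\gamma$ so that $s=\langle0|\beta_\gamma\rangle$ lies in $(p,1)$. For $\alpha\ne\gamma$, put $\beta_\alpha=0$ and $|u_\alpha\rangle=|\alpha\rangle$. Finally, put
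\begin{equation}
|u_\gamma\rangle=s^{-1}P|\gamma\rangle+\sqrt{1-p^2/s^2}\,|\!\perp\rangle,
\end{equation}
where $|\!\perp\rangle$ is an additional orthogonal unit vector. These unit vectors have Gram kernel $\Pi$, so the map is realizable. It is not affine, because it vanishes at two points without vanishing identically. $\square$

{\textbf{Corollary 1:}} A lattice in $\mathbb C$ with cell area $A$ is rigid if and only if $A<\pi$.

{\textbf{Proof:}} A lattice is complete if and only if $A\le\pi$ \cite{Perelomov,BBGK}, so Theorem 2 covers $A\ne\pi$. If $A=\pi$, then $\mathrm{Im}(\bar\alpha\gamma)\in\pi\mathbb Z$ and all overlaps are real. The map $\beta_\alpha=\bar\alpha$ then has $\Pi_{\alpha\gamma}=1$ for all $\alpha,\gamma$. It is realizable and not affine. $\square$

Phase conjugation is impossible on the whole plane \cite{CI}, but it is thus exact on the critical lattice. The reason is the same as for the familiar exact NOT gate on a great circle of qubit states. In particular, completeness alone does not imply rigidity.

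Determinism is essential in Theorem 2. A lattice with $\pi/2<A<\pi$ splits into two incomplete cosets. By the division argument above, no state of one coset lies in the closed span of the other. A heralded measurement can therefore identify the coset without error and prepare one of two fixed coherent states. The resulting map is not affine.

{\it Amplifiable sets and their optimal gain.}
From now on $S$ has at least two points and $0\notin S$. As in Ref.~\cite{HZ}, an {\it amplifier} realizes $\beta_\alpha=g_\alpha\alpha$ with real gains $g_\alpha>1$. We call $S$ {\it amplifiable} if it has an amplifier. The optimal guaranteed gain $G(S)$ is the supremum of $\inf_\alpha g_\alpha$ over all amplifiers.

Two geometric properties will decide amplifiability. We call $S$ {\it nested} if
\begin{equation}
\mathrm{Re}(\bar\alpha\gamma)>\min(|\alpha|^2,|\gamma|^2)
\label{nested}
\end{equation}
for all distinct $\alpha,\gamma\in S$. This means that the weaker amplitude lies inside the circle whose diameter joins the origin to the stronger one. We call $S$ an {\it arc set} if there are real $\chi$ and $b$ such that
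\begin{equation}
1/\alpha=e^{i\chi}(x_\alpha+ib),\quad x_\alpha>0\quad(\alpha\in S),
\label{arc}
\end{equation}
where either $b=0$ or $\inf_\alpha x_\alpha>0$. For $b=0$ the set lies on a ray from the origin. For $b\ne0$ it lies on a semicircle of diameter $d=1/|b|$ that starts at the origin, and $R=\sup_\alpha|\alpha|<d$. Both properties are invariant under $S\to tS$.

We also need a measure of how far a triple is from lying on such a curve. Let $\alpha_1,\alpha_2,\alpha_3$ be distinct, with moduli $r_1\le r_2\le r_3$ and diameter $D_0$. Put $w_1=\alpha_1(\alpha_3-\alpha_2)$ and define $w_2,w_3$ cyclically. Then $\sum_iw_i=0$, so $J=|\mathrm{Im}(\bar w_iw_j)|$ is the same for all $i\ne j$. The number
\begin{equation}
\sigma=\frac{J}{r_1r_3D_0^2}\in[0,1]
\end{equation}
is scale invariant. It vanishes exactly when the cross ratio $-w_1/w_2$ is real, that is, when the triple lies on a circle or a line through the origin.

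{\textbf{Lemma 2:}} Suppose that a triple with $\sigma>0$ has an amplifier, and let
\begin{equation}
W=\beta_1(\alpha_3-\alpha_2)+\beta_2(\alpha_1-\alpha_3)+\beta_3(\alpha_2-\alpha_1).
\end{equation}
Then $D_0\ge\sigma/3$ and $|W|\ge\sigma^3/16$.

{\textbf{Proof:}} Let $d_{ij}=|\alpha_i-\alpha_j|$ and $M=\max\Delta_{ij}$. For distinct $i,j,k$ we have $W=(g_i-g_j)w_i+(g_k-g_j)w_k$. Taking the imaginary part of $\bar w_kW$ gives
\begin{equation}
|g_i-g_j|\le r_kd_{ij}|W|/J .
\end{equation}
Equal gains would increase all distances, so $W\ne0$. For $i<j$ we have $|\beta_i-\beta_j|\ge d_{ij}-r_i|g_i-g_j|$, because $g_j>1$. Hence $\Delta_{ij}\le2d_{ij}r_i|g_i-g_j|$. Since $r_ir_k\le r_1r_3$, it follows that
\begin{equation}
\sigma M\le2|W| .
\label{Wlow}
\end{equation}

We now use positivity to bound $|W|$ from above. Define $p_1,p_2,p_3$ by $p_i+p_j=\Delta_{ij}$. Put $s=\sum_ip_i$ and $Q=\sum_{i<j}p_ip_j$. With $v_j=\alpha_j-\alpha_1$ and $y_j=\beta_j-\beta_1$, consider the matrix $(\bar v_jv_k-\bar y_jy_k)_{j,k=2,3}$. Its diagonal entries are $\Delta_{12}$ and $\Delta_{13}$. Its upper off-diagonal entry is $p_1+i\phi$, where $\phi=\mathrm{Im}(\bar v_2v_3-\bar y_2y_3)$. Its determinant is $-|v_2y_3-v_3y_2|^2=-|W|^2$. Therefore
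\begin{equation}
|W|^2=\phi^2-Q .
\label{Wid}
\end{equation}
We also have $\Pi_{12}\Pi_{23}\Pi_{31}=e^{-s+i\phi}$, so that
\begin{equation}
\det\Pi=1-\sum_{i<j}e^{-\Delta_{ij}}+2e^{-s}\cos\phi .
\label{det}
\end{equation}
Let $\psi(x)=e^x-1-x-x^2/2$ and $T=\psi(s)-\sum_i\psi(p_i)$. The condition $e^s\det\Pi\ge0$ becomes
\begin{equation}
2-2\cos\phi\le Q+T .
\label{cos}
\end{equation}

Suppose first that $M\le1$ and $|\phi|\le2$. We have $0\le s\le3M/2$, $p_i\ge-M/2$ and $Q\le s^2/3\le3M^2/4$. Since $\psi(x)\ge x^3/6$ for all real $x$,
\begin{equation}
T\le[\psi(3/2)+1/16]M^3\le M^3 .
\end{equation}
The left side of Eq.~(\ref{cos}) is at least $\phi^2-\phi^4/12\ge2\phi^2/3$. Thus $\phi^2\le3M^2$, and Eqs.~(\ref{Wid}) and (\ref{cos}) give
\begin{equation}
|W|^2\le\phi^4/12+T\le2M^3 .
\end{equation}
In particular $M>0$. Together with Eq.~(\ref{Wlow}), this yields $M\ge\sigma^2/8$ and then $|W|\ge\sigma^3/16$.

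In the remaining cases the bound on $W$ is immediate. If $M>1$, then $|W|>\sigma/2$ by Eq.~(\ref{Wlow}). If $M\le1$ and $|\phi|>2$, then $|W|>1$ by Eq.~(\ref{Wid}).

Finally, $M\le D_0^2$ and $|\phi|\le2D_0^2$. If $D_0\le1$, the first case applies and gives $D_0^2\ge\sigma^2/8$. If $D_0>1$, then $D_0>\sigma$. $\square$

{\textbf{Theorem 3:}}

(a) $S$ has an affine amplifier if and only if it is an arc set. For an arc set with $b\ne0$, the optimal gain over all channels is
\begin{equation}
G(S)=d/R .
\label{gain}
\end{equation}
It is attained by a phase shift followed by a displacement.

(b) If $S$ has an accumulation point, or more generally if $t_*(S)>1$, then $S$ is amplifiable if and only if it is an arc set.

(c) Every amplifiable set is nested. If it has $N<\infty$ points and diameter $D$, each of its triples also satisfies
\begin{equation}
\sigma\le D\min(3,\,10N^{-1/6}).
\label{sigma}
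\end{equation}

(d) Every finite set belongs to exactly one of three classes.

\noindent(i) If $S$ is not nested, then no $tS$ is amplifiable.

\noindent(ii) If $S$ is an arc set, then every $tS$ is amplifiable.

\noindent(iii) If $S$ is nested but not an arc set, there are $0<t_0\le t_1<\infty$ such that $tS$ is not amplifiable for $t<t_0$ and is amplifiable for all $t\ge t_1$. None of these amplifiers is a Gaussian channel.

{\textbf{Proof:}} (a) An affine amplifier has $g_\alpha=\tau+c/\alpha$, and $c\ne0$ because $|\tau|\le1$. Thus $1/\alpha=(g_\alpha-\tau)/c$. This has the form (\ref{arc}) with $b=-\mathrm{Im}\,\tau/|c|$ and $x_\alpha>(1-\mathrm{Re}\,\tau)/|c|\ge0$. If $b\ne0$, then $\mathrm{Re}\,\tau<1$ and so $\inf x_\alpha>0$.

Conversely, let $S$ be an arc set. If $b=0$, any outward displacement along the ray is an amplifier. If $b\ne0$, put $x_0=\inf x_\alpha$, so that $R^{-2}=x_0^2+b^2$. Choose
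\begin{equation}
\tau=Rd\,b(b-ix_0),\qquad c=Rd\,x_0e^{-i\chi}.
\end{equation}
Then $|\tau|=1$ and
\begin{equation}
\tau+c/\alpha=Rd\,(b^2+x_0x_\alpha)\ge d/R>1 .
\end{equation}

To prove optimality, take any amplifier and distinct $\alpha,\gamma\in S$ with relative phase $\eta\in(0,\pi)$. The law of sines gives $|\alpha-\gamma|=d\sin\eta$. Since $\beta_\gamma$ lies on the line through $0$ and $\gamma$, we also have $|\beta_\alpha-\beta_\gamma|\ge|\beta_\alpha|\sin\eta$. The condition $\Delta_{\alpha\gamma}\ge0$ therefore forces $g_\alpha\le d/|\alpha|$ for every $\alpha$. This proves Eq.~(\ref{gain}).

(b) This follows from (a) and Theorem 2.

(c) Take two points with $r_i\le r_j$ and put $P_{ij}=\mathrm{Re}(\bar\alpha_i\alpha_j)$. Direct expansion gives
\begin{align}
\Delta_{ij}={}&2(g_i-1)(P_{ij}-r_i^2)+2(g_j-1)(P_{ij}-r_j^2)\nonumber\\
&-|(g_i-1)\alpha_i-(g_j-1)\alpha_j|^2 .
\label{expand}
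\end{align}
If $P_{ij}\le r_i^2$, the first two terms are nonpositive. They cannot both vanish, since $r_i^2+r_j^2-2P_{ij}>0$. Then $\Delta_{ij}<0$, which is impossible. Hence $S$ is nested.

Lemma 2 gives $\sigma\le3D$, which proves Eq.~(\ref{sigma}) for $N<13$. For $N\ge13$, note that $W$ does not change when an affine map is subtracted from $\beta$. Lemma 2 and Theorem 1 then give
\begin{equation}
\sigma^3/16\le|W|\le3D\,\delta(\beta)\le54D^3/\sqrt N .
\end{equation}
Since $16\cdot54<10^3$, Eq.~(\ref{sigma}) follows.

(d) Statements (i) and (ii) follow from (c) and (a), which also show that arc sets are nested. Now let $S$ be nested but not an arc set. Its moduli are distinct by Eq.~(\ref{nested}), and we order them as $r_1<\dots<r_N$.

Suppose that the points $1/\alpha_i$ were collinear, say $1/\alpha_i=e^{i\chi}(x_i+ib)$ with real $x_i$. Dividing Eq.~(\ref{nested}) by $r_i^2r_j^2$ gives $x_j(x_i-x_j)>0$ for $i<j$. All $x_i$ would then be nonzero and of the same sign. After replacing $\chi$ by $\chi+\pi$ if necessary, $S$ would be an arc set. Hence $N\ge3$ and some triple has $\sigma>0$. By Lemma 2 we may take $t_0=\sigma/(3D_0)$ for this triple.

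To construct an amplifier, put $g_i^0=1+\epsilon\kappa^i$. Because $P_{ij}>r_i^2$, we can choose $\kappa>0$ so small that the first line of Eq.~(\ref{expand}) is positive for all $i<j$. That line is linear in $\epsilon$ and the second line is quadratic. For small $\epsilon>0$ we thus have $\Delta_0=\min_{i<j}\Delta_{ij}>0$. With the same gains on $tS$, the off-diagonal entries of $\Pi$ have modulus at most $e^{-t^2\Delta_0/2}$. The matrix is diagonally dominant, and hence positive semidefinite, once
\begin{equation}
t\ge t_1=\sqrt{2\ln(N-1)/\Delta_0}.
\label{t1}
\end{equation}

The output covariance of a Gaussian channel does not depend on the input mean. A Gaussian channel that sends one coherent state to a coherent state therefore does so for all of them. By Theorem 2 applied to the whole plane, it acts affinely on the amplitudes. By (a), it can amplify only arc sets. $\square$

For two states, the theorem gives both the exact condition and the best gain.

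{\textbf{Corollary 2:}} Two distinct coherent states with moduli $0<r_1\le r_2$ and relative phase $\eta\in[0,\pi]$ are amplifiable if and only if $\cos\eta>r_1/r_2$. In that case
\begin{equation}
G=\frac{|\alpha_1-\alpha_2|}{r_2\sin\eta},
\end{equation}
which is infinite for $\eta=0$.

{\textbf{Proof:}} The inequality says that the pair is nested. The proof of Theorem 3(d) shows that a nested pair is an arc set. For $\eta>0$ we apply Eq.~(\ref{gain}) with $d=|\alpha_1-\alpha_2|/\sin\eta$. For $\eta=0$ the displacement can be arbitrarily large. $\square$

For class (iii), the pairwise constraints determine the optimal gain in the limit of bright states.

{\textbf{Corollary 3:}} Let $S$ be in class (iii). Let $G_\infty$ be the maximum of $\min_ig_i$ under the convex constraints $\Delta_{ij}\ge0$. For $t\ge t_1$, with $t_1$ as in Eq.~(\ref{t1}),
\begin{equation}
G_\infty-(G_\infty-1)\frac{t_1^2}{t^2}\le G(tS)\le G_\infty .
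\end{equation}

{\textbf{Proof:}} Every $\alpha_i$ has a partner $\alpha_j$ off its line through the origin, and $\Delta_{ij}\ge0$ then bounds $|g_i|$. The maximum is therefore attained at some $g^*$, and $G_\infty>1$ because $g^0$ is feasible. The upper bound follows from Lemma 1.

For the lower bound, put $\lambda=t_1^2/t^2$ and $g=(1-\lambda)g^*+\lambda g^0$. Each $\Delta_{ij}$ is concave in the gains, so $t^2\Delta_{ij}\ge t^2\lambda\Delta_0=2\ln(N-1)$. Diagonal dominance applies again, and $\min_ig_i\ge(1-\lambda)G_\infty+\lambda$. $\square$

{\it Discussion and summary.}
These results correct two statements of Ref.~\cite{HZ}. First, Eq.~(\ref{HZ}) is not sufficient. It holds for $\eta=0$ and $g_1=g_2>1$, although these gains increase the distance between the states.

Second, even the exact conditions $\Delta_{ij}\ge0$ do not suffice for three states. Take $S=\{1,2,3+i\}$, which is nested and has $\sigma=2/(5\sqrt{10})$. The gains $(3,2,1.2)$ give $(\Delta_{12},\Delta_{23},\Delta_{13})=(0,0.4,3.2)$. Every pair in $tS$ can thus be amplified with these gains, for every $t>0$. However, Eq.~(\ref{det}) gives
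\begin{equation}
\det\Pi\le-\big(e^{-0.2t^2}-e^{-1.6t^2}\big)^2<0 .
\end{equation}
For $t\le0.018$, Lemma 2 shows that no other gains work either. At $t=1$, the gains $(3.3,1.8,1.2)$ give $(\Delta_{12},\Delta_{23},\Delta_{13})=(0.91,0.56,3.47)$ and $\phi=0.64$. Then $\det\Pi>0.1$, so this is an explicit amplifier, and it is necessarily non-Gaussian.

Theorem 3 also limits the application to quantum key distribution suggested in Ref.~\cite{HZ}. A nested set contains no two states of equal modulus. Phase-shift keying, symmetric quadrature-amplitude modulation and Gaussian modulation therefore admit no deterministic noiseless amplifier, whatever the gains. Continuous modulation along an arc does admit one. Its optimal amplifier is unitary, so it preserves every phase and loses no distinguishability.

Some cases remain open. We have no closed description of class (iii) between $t_0$ and $t_1$, and we do not claim that these bounds or the exponent in Eq.~(\ref{sigma}) are optimal. We have not classified the amplifiable infinite sets with $t_*\le1$. Rigidity at exactly $t=t_*$ is decided here only for lattices.

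In summary, exact deterministic transformations of $N$ coherent states approach linear optics at the optimal rate $D^2/\sqrt N$, and they reduce to it below the completeness threshold. Continuous families and sufficiently faint finite sets are amplifiable precisely when they are arc sets, with optimal gain $d/R$ on a circular arc. Sufficiently bright finite sets are amplifiable precisely when they are nested.

\end{document}
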